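\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\izf}{\ensuremath{\mathrm{IZF}_R}}
\newcommand{\iizf}{\ensuremath{\mathrm{IZF}_R^-}}
\newcommand{\lz}{\ensuremath{\lambda Z}}
\newcommand{\iffl}{\leftrightarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\gp}{\Gamma\vdash}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\fst}{\mathrm{fst}}
\newcommand{\snd}{\mathrm{snd}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\case}{\mathrm{case}}
\newcommand{\magic}{\mathrm{magic}}
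\newcommand{\lett}[3]{\mathrm{let}\ [#1]:=#2\ \mathrm{in}\ #3}

\title{Normalization of IZF with Replacement without Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Moczyd\l owski proved weak normalization of \lz, a lambda calculus of proofs
in intensional IZF with Replacement. His proof bounds the ranks of names in a
realizability model, one axiom at a time. We give a shorter proof in which no
ranks occur. Each name lies over an ordinary set, and only true formulas may
have realizers. The truth of a set existence axiom then suffices to show that
the name it calls for is a set, so one argument covers Pairing, Union, Power
Set, Separation and Replacement. The disjunction, numerical existence and term
existence properties follow. A version of the construction without realizers
gives these properties and the set existence property for the extensional
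theory, with no inner model.
\end{abstract}

\section{Introduction}

A constructive set theory is expected to supply witnesses for what it proves.
This expectation takes four usual forms:
\begin{itemize}
\item Disjunction Property (DP): every provable disjunction has a provable
disjunct.
\item Term Existence Property (TEP): a theorem $\exists a.\,\phi(a)$ has a
provable instance $\phi(t)$.
\item Numerical Existence Property (NEP): a theorem
$\exists a\in\omega.\,\phi(a)$ has a provable instance $\phi(\overline n)$,
where $\overline n$ is a numeral.
\item Set Existence Property (SEP): for a term-free theorem
$\exists a.\,\phi(a)$, some term-free $\psi$ makes
$\exists!a.\,\phi(a)\land\psi(a)$ provable.
\end{itemize}

Moczyd\l owski \cite{Moc08} obtained all four for \izf, intuitionistic
Zermelo--Fraenkel set theory with Replacement, from a normalization theorem.
He wrote the proofs of the intensional theory \iizf\ as terms of a calculus
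\lz\ and showed that \emph{lazy evaluation terminates on every term typable in
the empty context}. We give a simpler proof of this theorem, for the same
calculus and in the same metatheory, ZF.

The difficulty lies in the set terms. In a realizability model a set is
represented by a \emph{name}, which lists the names of its elements together
with realizers for their membership. A term $\{c\mid\phi(c)\}$ should denote
the list of all pairs $(N,C)$ such that $N$ realizes $\phi(C)$. Here $C$ ranges
over a proper class, so one has to prove that the list is a set. In
\cite[Section 5]{Moc08} this takes an ordinal chosen separately for each
function symbol (for Replacement, by an appeal to Collection), four lemmas on
ranks, and a case analysis over the axioms.

We remove that part of the proof. Every name $C$ will lie over an ordinary set
$C^\circ$, with only set-many names over each set, and a realizer of $\phi(C)$
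will exist only if $\phi(C^\circ)$ is true. Since $\{c\mid\phi(c)\}$ is a set in
the real universe, the list is a set too. The argument does not look at the
shape of $\phi$. Only $\omega$ needs a further step, because it occurs in its
own axiom. Combining realizability with truth is an old idea, and our names are
essentially Rathjen's \cite{Rat05}. Our contribution is to use them to take the
axiom-by-axiom verification out of the normalization proof.

The paper is self-contained and uses no result of \cite{Moc08}. Sections
\ref{ifol}--\ref{calc} fix the logic, the theory and the calculus. The
normalization proof is in Sections \ref{real} and \ref{norm}. Section
\ref{app} draws the consequences for \iizf, Section \ref{ext} treats \izf, and
Section \ref{rel} discusses earlier work.

\section{Intuitionistic first-order logic}\label{ifol}

We use natural deduction for $\bot,\land,\lor,\to,\forall,\exists$, without
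equality. Its rules appear, labelled with proof terms, in Section \ref{types}.
The letters $a,b,c,d,f$ stand for first-order variables and $s,t,u$ for
first-order terms, also called \emph{set terms}. Expressions are identified up
to renaming of bound variables, and substitution $[a:=t]$ avoids capture. The
scope of a quantifier extends as far right as possible. The symbols $\iffl$ and
$\exists!$ and the bounded quantifiers are the usual abbreviations.

\section{\izf}\label{theory}

The only relation symbol is $\in$, and $t=s$ abbreviates
$\forall c.\,c\in t\iffl c\in s$. By pure logic, $=$ is an equivalence relation.
We write $0$ for $\emptyset$, $S(t)$ for $\bigcup\{t,\{t,t\}\}$, and
$\overline n$ for $S^n(0)$. Each function symbol $F$ has a \emph{defining
formula} $\phi_F(c,\vec a)$:
\[
\begin{array}{l@{\qquad}l}
\emptyset & \bot\\
\{a,b\} & c=a\lor c=b\\
\bigcup a & \exists b\in a.\,c\in b\\
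P(a) & \forall b.\,b\in c\to b\in a\\
\omega & \theta(c,\omega),\quad\text{where }\
  \theta(c,d)\equiv c=0\lor\exists b\in d.\,c=S(b)\\
S_\phi(a,\vec f) & c\in a\land\phi(c,\vec f)\\
R_\phi(a,\vec f) & (\forall b\in a\,\exists!d.\,\phi(b,d,\vec f))\land
  \exists b\in a.\,\phi(b,c,\vec f).
\end{array}
\]
There are symbols $S_\phi$ and $R_\phi$ for every formula $\phi$ with free
variables among those displayed, so symbols and formulas are generated
together. Give the first four symbols stage $0$, give $\omega$ stage $1$, and
give $S_\phi$ and $R_\phi$ a stage above those of the symbols in $\phi$. For
$F\neq\omega$, all symbols in $\phi_F$ then have lower stage than $F$. All
symbols in $\theta$ have lower stage than $\omega$.

The axioms of \izf\ are the universal closures of the following formulas, where
$\phi$ may have parameters:
\begin{itemize}
\item ($F$) \ $c\in F(\vec a)\iffl\phi_F(c,\vec a)$, for each function symbol $F$;
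\item (IND) \ $(\forall c.\,(\forall b\in c.\,\phi(b))\to\phi(c))\to\forall a.\,\phi(a)$;
\item (L) \ $a=b\to\phi(a)\to\phi(b)$.
\end{itemize}
Omitting the Leibniz schema (L) gives \iizf. These are the two theories of
\cite{Moc08}.

In ZF each symbol $F$ denotes a definable operation $F^V$ on the universe $V$,
and under this reading all the axioms are true. (The set $R_\phi^V(a,\vec f)$ is
the image of $a$ if $\phi$ is functional on $a$, and is empty otherwise.)

\section{The \lz\ calculus}\label{calc}

We recall the calculus of \cite{Moc08}. Besides first-order variables it has
proof variables $x$. The set $\Lambda$ of lambda terms consists of the proof
variables, the \emph{values}
\[
\lambda x:\phi.\,M\quad\ \lambda a.\,M\quad\ \pr{M,N}\quad\ \inl(M)\quad\
\inr(M)\quad\ [t,M]\quad\ \Rep_F(t,\vec u,M),
\]
and the terms
\begin{gather*}
M\,N\qquad M\,t\qquad\fst(M)\qquad\snd(M)\qquad
\case(M,\,x:\phi.\,N,\,x:\psi.\,O)\\
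\lett{a,x:\phi}{M}{N}\qquad\magic(M)\qquad\Prop_F(t,\vec u,M)\qquad
\ind_\phi(\vec t,M),
\end{gather*}
where $M,N,O$ are arbitrary lambda terms. Our $\Rep_F$ and $\Prop_F$ are the
axRep and axProp of \cite{Moc08}.

\subsection{Reduction rules}

The base rules are
\begin{gather*}
(\lambda x:\phi.\,M)\,N\to M[x:=N]\qquad(\lambda a.\,M)\,t\to M[a:=t]\\
\fst(\pr{M,N})\to M\qquad\snd(\pr{M,N})\to N\\
\case(\inl(M),\,x:\phi.\,N,\,x:\psi.\,O)\to N[x:=M]\\
\case(\inr(M),\,x:\phi.\,N,\,x:\psi.\,O)\to O[x:=M]\\
\lett{a,x:\phi}{[t,M]}{N}\to N[a:=t][x:=M]\\
\Prop_F(t,\vec u,\Rep_F(t,\vec u,M))\to M\\
\ind_\phi(\vec t,M)\to\lambda c.\,M\,c\,
  (\lambda b.\,\lambda x:b\in c.\,\ind_\phi(\vec t,M)\,b)
  \qquad(b,c,x\text{ fresh}).
\end{gather*}
They may be applied in the evaluation contexts\footnote{The context $E\,t$ is
used in \cite{Moc08}, although it is missing from the list printed there.}
\begin{align*}
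E::={}&[\,]\mid E\,N\mid E\,t\mid\fst(E)\mid\snd(E)\mid
  \case(E,\,x:\phi.\,N,\,x:\psi.\,O)\\
&\mid\lett{a,x:\phi}{E}{N}\mid\magic(E)\mid\Prop_F(t,\vec u,E).
\end{align*}

Realizers will be untyped, so their annotations need not match. We therefore
let $\red$ be defined like $\to$, except that
$\Prop_F(t,\vec u,\Rep_F(t',\vec u\,',M))\red M$ for all $t',\vec u\,'$. Values do
not reduce, and any other term has at most one redex in evaluation position.
Thus both relations are deterministic. We write $M\Downarrow v$ if $v$ is a
value and $M\red^*v$.

\subsection{Types}\label{types}

Types are formulas, and a context $\Gamma$ assigns types to finitely many proof
variables. The logical rules are
\begin{gather*}
\frac{}{\Gamma,x:\phi\vdash x:\phi}\qquad
\frac{\Gamma,x:\phi\vdash M:\psi}{\gp\lambda x:\phi.\,M:\phi\to\psi}\qquad
\frac{\gp M:\phi\to\psi\quad\gp N:\phi}{\gp M\,N:\psi}\\[1ex]
\frac{\gp M:\phi\quad\gp N:\psi}{\gp\pr{M,N}:\phi\land\psi}\qquad
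\frac{\gp M:\phi\land\psi}{\gp\fst(M):\phi}\qquad
\frac{\gp M:\phi\land\psi}{\gp\snd(M):\psi}\\[1ex]
\frac{\gp M:\phi}{\gp\inl(M):\phi\lor\psi}\qquad
\frac{\gp M:\psi}{\gp\inr(M):\phi\lor\psi}\qquad
\frac{\gp M:\bot}{\gp\magic(M):\phi}\\[1ex]
\frac{\gp M:\phi\lor\psi\quad\Gamma,x:\phi\vdash N:\chi\quad
  \Gamma,x:\psi\vdash O:\chi}
  {\gp\case(M,\,x:\phi.\,N,\,x:\psi.\,O):\chi}\\[1ex]
\frac{\gp M:\phi}{\gp\lambda a.\,M:\forall a.\,\phi}\ (a\notin FV(\Gamma))\qquad
\frac{\gp M:\forall a.\,\phi}{\gp M\,t:\phi[a:=t]}\\[1ex]
\frac{\gp M:\phi[a:=t]}{\gp[t,M]:\exists a.\,\phi}\qquad
\frac{\gp M:\exists a.\,\phi\quad\Gamma,x:\phi\vdash N:\psi}
  {\gp\lett{a,x:\phi}{M}{N}:\psi}\ (a\notin FV(\Gamma,\psi)),
\end{gather*}
and the set-theoretic rules are
\begin{gather*}
\frac{\gp M:\phi_F(t,\vec u)}{\gp\Rep_F(t,\vec u,M):t\in F(\vec u)}\qquad
\frac{\gp M:t\in F(\vec u)}{\gp\Prop_F(t,\vec u,M):\phi_F(t,\vec u)}\\[1ex]
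\frac{\gp M:\forall c.\,(\forall b.\,b\in c\to\phi(b,\vec t))\to\phi(c,\vec t)}
  {\gp\ind_\phi(\vec t,M):\forall a.\,\phi(a,\vec t)}.
\end{gather*}

\subsection{Properties of \lz}

With the lambda terms erased, the last three rules are the axioms ($F$) and
(IND) written as rules. Hence $\iizf\vdash\phi$ iff $\vdash M:\phi$ for some
$M$. It also follows that all the rules preserve truth in $V$.

\begin{lemma}[Preservation]\label{pres}
If $\gp M:\phi$ and $M\red N$, then $M\to N$ and $\gp N:\phi$.
\end{lemma}

\begin{proof}
Typing is preserved by weakening, by substituting a set term for a variable
throughout a judgment, and by substituting a term of type $\psi$ for a
hypothesis $x:\psi$. Each fact follows by induction on the derivation, since
the operation commutes with every rule once bound variables are renamed.

Replacing a subterm in evaluation position by one of the same type preserves
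typing, so we need only consider the base rules. Each term constructor has just
one typing rule. For a logical redex, the typing of the reduct is thus a premise
of the elimination or of the introduction above it, up to the substitutions just
described. If $\Prop_F(t,\vec u,\Rep_F(t',\vec u\,',O))$ is typable, then the
formulas $t\in F(\vec u)$ and $t'\in F(\vec u\,')$ coincide. So the step is a
$\to$-step, and $O$ has the required type. Finally, if $I=\ind_\psi(\vec t,O)$
has type $\forall a.\,\psi(a,\vec t)$, then $K=\lambda b.\,\lambda x:b\in c.\,I\,b$
has type $\forall b\in c.\,\psi(b,\vec t)$, and the reduct $\lambda c.\,O\,c\,K$
has the type of $I$.
\end{proof}

\section{Realizability for \iizf}\label{real}

We work in ZF. As in \cite{Moc08}, inductions on symbols, formulas and
derivations take place at the metalevel, because they define and compare proper
classes.

\begin{definition}\label{names}
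By $\in$-recursion on $a$, put
\[
\mathcal N(a)=\{a\}\times P\Bigl(\Lambda\times\bigcup_{b\in a}\mathcal N(b)\Bigr).
\]
A \emph{name} is an element $A=(A^\circ,A^*)$ of some $\mathcal N(a)$. The
letters $A,B,C$ range over names.
\end{definition}

Thus $(a,X)$ is a name iff $X$ is a set of pairs $(M,B)$ with $B^\circ\in a$.
For every set $a$, the class
\[
D(a)=\{(M,B)\mid M\in\Lambda,\ B^\circ\in a\}
\]
is a set, namely $\Lambda\times\bigcup_{b\in a}\mathcal N(b)$.

An \emph{environment} $\rho$ maps all first-order variables to names, and
$\rho[a\mapsto A]$ is $\rho$ updated at $a$. A formula is \emph{true at $\rho$} if
it holds in $V$ when each variable $a$ has the value $\rho(a)^\circ$.

Suppose that some function symbols $F$ have been assigned operations $\sem F$ on
names, with
\begin{equation}\label{over}
\sem F(\vec A)^\circ=F^V(\vec A^\circ).
\end{equation}
For terms built from these symbols, put $\sem a_\rho=\rho(a)$ and
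$\sem{F(\vec u)}_\rho=\sem F(\sem{\vec u}_\rho)$. By \eqref{over},
$\sem t_\rho^\circ$ is the value of $t$ in $V$. The next definition and lemma
apply to formulas built from these symbols. Lemma \ref{key} will then choose the
operations.

\begin{definition}\label{defreal}
$M\Vdash_\rho\chi$ means that $\chi$ \emph{is true at $\rho$} and that
$M\Downarrow v$ for a value $v$ satisfying the clause for $\chi$:
\[
\begin{array}{l@{\qquad}l}
\bot & \text{no }v\text{ qualifies};\\
t\in s & (v,\sem t_\rho)\in\sem s_\rho^*;\\
\phi\land\psi & v=\pr{N,O}\text{ with }N\Vdash_\rho\phi\text{ and }O\Vdash_\rho\psi;\\
\phi\lor\psi & v=\inl(N)\text{ with }N\Vdash_\rho\phi,\text{ or }
  v=\inr(N)\text{ with }N\Vdash_\rho\psi;\\
\phi\to\psi & v=\lambda x:\phi'.\,N\text{ with }N[x:=O]\Vdash_\rho\psi
  \text{ whenever }O\Vdash_\rho\phi;\\
\forall a.\,\phi & v=\lambda a.\,N\text{ with }
  N[a:=t]\Vdash_{\rho[a\mapsto A]}\phi\text{ for all }t\text{ and }A;\\
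\exists a.\,\phi & v=[t,N]\text{ with }N\Vdash_{\rho[a\mapsto A]}\phi
  \text{ for some }A.
\end{array}
\]
The annotation $\phi'$ is arbitrary, and the term $t$ need not be related to the
name $A$.
\end{definition}

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item $M\Vdash_\rho\phi$ depends only on the values of $\rho$ at the free
variables of $\phi$. Moreover, $M\Vdash_\rho\phi[a:=t]$ iff
$M\Vdash_{\rho[a\mapsto\sem t_\rho]}\phi$.
\item If $M\red^*N$, then $M\Vdash_\rho\phi$ iff $N\Vdash_\rho\phi$.
\item If $M\Vdash_\rho\phi\to\psi$ and $O\Vdash_\rho\phi$, then
$M\,O\Vdash_\rho\psi$. If $M\Vdash_\rho\forall a.\,\phi$, then
$M\,t\Vdash_{\rho[a\mapsto A]}\phi$ for all $t$ and $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Induction on $s$ gives
$\sem{s[a:=t]}_\rho=\sem s_{\rho[a\mapsto\sem t_\rho]}$, and both claims follow by
induction on $\phi$. The truth conditions agree because $\sem t_\rho^\circ$ is the
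value of $t$. (2) By determinism, $M\Downarrow v$ iff $N\Downarrow v$. (3) The
applications reduce to the terms $N[x:=O]$ and $N[a:=t]$ of Definition
\ref{defreal}, so (2) applies.
\end{proof}

Part (1) allows us to put names in place of variables, as in
$N\Vdash\phi(C,\vec A)$. The following lemma is all that we need to know about
the set existence axioms.

\begin{lemma}\label{key}
All function symbols can be assigned operations satisfying \eqref{over} and
\begin{equation}\label{comp}
\sem F(\vec A)^*=\{(\Rep_F(t,\vec u,N),C)\mid N\Vdash\phi_F(C,\vec A)\},
\end{equation}
where $t,\vec u$ range over all set terms, $N$ over $\Lambda$, and $C$ over all
names.
\end{lemma}

\begin{proof}
We proceed by stages. If $F\neq\omega$, realizability for $\phi_F$ is already
defined, and we take \eqref{over} and \eqref{comp} as the definition of
$\sem F$. To see that the result is a name, suppose
$N\Vdash\phi_F(C,\vec A)$. Then $\phi_F(C^\circ,\vec A^\circ)$ is true, so
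$C^\circ\in F^V(\vec A^\circ)$. Hence the right side of \eqref{comp} is a subclass
of the set $D(F^V(\vec A^\circ))$, and Separation applies.

It remains to treat $\omega$. For $X\subseteq D(\omega)$ the pair $(\omega,X)$ is a
name. Put
\[
\Phi(X)=\{(\Rep_\omega(t,N),C)\mid N\Vdash\theta(C,(\omega,X))\}.
\]
As above, $\Phi(X)\subseteq D(\omega)$. The map $\Phi$ is monotone: the truth
conditions do not involve $X$, and the variable $d$ occurs in $\theta(c,d)$ only
in the atom $b\in d$, which lies under $\lor$, $\exists$ and $\land$ alone. By the
Knaster--Tarski theorem, $\Phi$ has a fixed point $X$. Let
$\sem\omega=(\omega,X)$. By Lemma \ref{basic}(1), the equation $X=\Phi(X)$ is
\eqref{comp}.
\end{proof}

We fix these operations for the next section.

\section{Normalization}\label{norm}

A \emph{substitution} $\sigma$ simultaneously replaces finitely many proof
variables by lambda terms and finitely many first-order variables by set terms.
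We write $M\sigma$ for its result on $M$, and $\sigma[x\mapsto O]$ and
$\sigma[a\mapsto t]$ for updates. Instantiating the body of
$(\lambda x:\phi.\,M)\sigma$ with $O$ gives $M(\sigma[x\mapsto O])$, and likewise
for the other binders.

\begin{thm}\label{sound}
Suppose $\gp L:\chi$, and let $\rho,\sigma$ be such that
$x\sigma\Vdash_\rho\psi$ for every $x:\psi$ in $\Gamma$. Then
$L\sigma\Vdash_\rho\chi$.
\end{thm}

\begin{proof}
The formulas of $\Gamma$ are realized, hence true at $\rho$. Since the rules
preserve truth, $\chi$ is true at $\rho$. It remains to check evaluation and the
clause for $\chi$, which we do by induction on the derivation, for all $\rho$ and
$\sigma$. We use the letters of Section \ref{types}, write $M'$ for $M\sigma$, and
abbreviate ``induction hypothesis'' to IH. In the elimination cases, Lemma
\ref{basic}(2) lets us replace $L\sigma$ by a reduct. Case $L$ of:
\begin{itemize}
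\item $x$. This is the assumption on $\sigma$.

\item $\pr{M,N}$, $\inl(M)$, $\inr(M)$, $[t,M]$. The term $L\sigma$ is a value, and
the IH gives its clause. For $[t,M]$, take $A=\sem t_\rho$ and use Lemma
\ref{basic}(1).

\item $\lambda x:\phi.\,M$. Given $O\Vdash_\rho\phi$, apply the IH to $\rho$ and
$\sigma[x\mapsto O]$.

\item $\lambda a.\,M$. Given $t$ and $A$, apply the IH to $\rho[a\mapsto A]$ and
$\sigma[a\mapsto t]$. The hypotheses remain realized because
$a\notin FV(\Gamma)$.

\item $M\,N$, $M\,t$. Use the IH and Lemma \ref{basic}(3). For $M\,t$, take
$A=\sem t_\rho$ and use Lemma \ref{basic}(1).

\item $\fst(M)$, $\snd(M)$. By the IH, $M'\Downarrow\pr{N,O}$ with
$N\Vdash_\rho\phi$ and $O\Vdash_\rho\psi$. The term $L\sigma$ reduces to $N$ or to
$O$, respectively.

\item $\case(M,\,x:\phi.\,N,\,x:\psi.\,O)$. If $M'\Downarrow\inl(Q)$ with
$Q\Vdash_\rho\phi$, then $L\sigma$ reduces to $N(\sigma[x\mapsto Q])$, which
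realizes $\chi$ by the IH. The other possibility is symmetric.

\item $\lett{a,x:\phi}{M}{N}$. By the IH, $M'\Downarrow[t,Q]$ with
$Q\Vdash_{\rho[a\mapsto A]}\phi$ for some $A$. Then $L\sigma$ reduces to
$N(\sigma[a\mapsto t][x\mapsto Q])$. As $a\notin FV(\Gamma,\psi)$, this term
realizes $\psi$ at $\rho[a\mapsto A]$ by the IH, and hence at $\rho$.

\item $\magic(M)$. The IH gives $M'\Vdash_\rho\bot$, which is impossible.

\item $\Rep_F(t,\vec u,M)$. By the IH and Lemma \ref{basic}(1),
$M'\Vdash\phi_F(\sem t_\rho,\sem{\vec u}_\rho)$. So
$(L\sigma,\sem t_\rho)\in\sem{F(\vec u)}_\rho^*$ by \eqref{comp}.

\item $\Prop_F(t,\vec u,M)$. By the IH and \eqref{comp},
$M'\Downarrow\Rep_F(t',\vec u\,',N)$ with
$N\Vdash\phi_F(\sem t_\rho,\sem{\vec u}_\rho)$. Then $L\sigma\red^*N$, and Lemma
\ref{basic}(1) applies.

\item $\ind_\phi(\vec t,M)$. Write $\phi(C)$ for $\phi(C,\sem{\vec t}_\rho)$, and
put $I=L\sigma$ and $K_s=\lambda b.\,\lambda x:b\in s.\,I\,b$. Then
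$I\Downarrow\lambda c.\,M'\,c\,K_c$, so we must show
\[
M'\,s\,K_s\Vdash\phi(C)\qquad\text{for all $C$ and all set terms $s$}.
\]
We use $\in$-induction on $C^\circ$. By the IH for $M$ and Lemma \ref{basic}(3), it
suffices to show $K_s\Vdash\forall b.\,b\in C\to\phi(b)$. The truth conditions for
this formula and its instances hold because $\chi$ is true. So take any $B$, any
$u$ and any $O\Vdash B\in C$; we need $I\,u\Vdash\phi(B)$. Since $B\in C$ is
realized, $B^\circ\in C^\circ$, and the $\in$-induction hypothesis gives
$M'\,u\,K_u\Vdash\phi(B)$. As $I\,u\red^*M'\,u\,K_u$, we are done.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}[Normalization]\label{cornorm}
If $\vdash M:\phi$, then the reduction sequence of $M$ under $\to$ terminates. Its
last term is a value of type $\phi$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{sound} to the identity substitution and the environment with
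constant value $(\emptyset,\emptyset)$. This gives $M\Downarrow v$. By Lemma
\ref{pres}, $M\to^*v$ and $\vdash v:\phi$.
\end{proof}

Note that $M$ and $\phi$ may have free first-order variables. Note also how
little the proof knows about \izf. It applies unchanged if we add function
symbols whose axioms ($F$) are true in $V$ and whose defining formulas use only
symbols of lower stage.

\section{Applications}\label{app}

\begin{corollary}[DP and TEP]\label{dp}
If \iizf\ proves $\phi\lor\psi$, then it proves $\phi$ or it proves $\psi$. If it
proves $\exists a.\,\phi$, then it proves $\phi[a:=t]$ for some term $t$, which
can be taken closed if $\exists a.\,\phi$ is closed.
\end{corollary}

\begin{proof}
Normalize a proof term. By the typing rules, a value of type $\phi\lor\psi$ is
$\inl(N)$ with $\vdash N:\phi$ or $\inr(N)$ with $\vdash N:\psi$. A value of type
$\exists a.\,\phi$ is $[t,N]$ with $\vdash N:\phi[a:=t]$. For the last claim,
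substitute $\emptyset$ for the variables of $t$.
\end{proof}

Because (L) is absent, NEP for \iizf\ is stated in \cite{Moc08} in the following
form.

\begin{corollary}[NEP]
If \iizf\ proves $\exists a\in\omega.\,\phi$, then it proves
$\phi[a:=t]\land t=\overline n$ for some term $t$ and some natural number $n$.
\end{corollary}

\begin{proof}
By Corollary \ref{dp} it suffices to show that if $t\in\omega$ is provable, then
so is some $t=\overline n$. The value of $t$ in $V$, with all variables read as
$\emptyset$, is a natural number, and we use induction on it. By the axiom for
$\omega$ and Corollary \ref{dp}, either $t=0$ is provable, or
$s\in\omega\land t=S(s)$ is provable for some $s$. In the second case $s$ has a
smaller value, so some $s=\overline m$ is provable. The axioms for pairs and
unions give $c\in S(a)\iffl c\in a\lor c=a$ without (L). Hence
$S(s)=S(\overline m)$ and $t=\overline{m+1}$ are provable.
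\end{proof}

\section{Extensional \izf}\label{ext}

In \cite{Moc08} the properties are transferred to \izf\ through an inner model.
It is quicker to repeat our construction with provability in place of
realizers. Provably equal sets then get identical names, which makes (L)
trivial. The result is a form of the Friedman--Myhill slash \cite{Fri73,Myh73},
and this section does not depend on normalization.

From now on $\vdash$ is provability in \izf. Let $[t]$ be the class of terms $s$
with $\vdash t=s$. By (L), function symbols act on these classes, and the
provability of $\phi(\vec t)$ depends only on the classes of the terms $\vec t$.

\begin{definition}
A \emph{marked name} is a triple $A=(A^\circ,\tau_A,A^*)$, where $A^\circ$ is a set,
$\tau_A$ is a class of terms as above, and $A^*$ is a set of marked names $B$
such that $B^\circ\in A^\circ$ and $\vdash\tau_B\in\tau_A$.
\end{definition}

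This is a definition by $\in$-recursion on $A^\circ$, like Definition
\ref{names}, and again only set-many marked names lie over each set. In this
section $A,B,C$ and the values of environments are marked names. A formula is
\emph{certified at $\rho$} if it is true at $\rho$ and becomes provable when each
free variable $a$ is replaced by $\tau_{\rho(a)}$.

\begin{definition}
$\rho\mid\chi$, read ``$\chi$ is slashed at $\rho$'', means that $\chi$ is
certified at $\rho$ and satisfies its clause:
\[
\begin{array}{l@{\quad}l@{\qquad\quad}l@{\quad}l}
\bot & \text{never}; &
\phi\to\psi & \rho\mid\phi\text{ implies }\rho\mid\psi;\\
t\in s & \sem t_\rho\in\sem s_\rho^*; &
\forall a.\,\phi & \rho[a\mapsto A]\mid\phi\text{ for all }A;\\
\phi\land\psi & \rho\mid\phi\text{ and }\rho\mid\psi; &
\exists a.\,\phi & \rho[a\mapsto A]\mid\phi\text{ for some }A;\\
\phi\lor\psi & \rho\mid\phi\text{ or }\rho\mid\psi.
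\end{array}
\]
Terms are evaluated by operations satisfying
\begin{equation}\label{slash}
\sem F(\vec A)=\bigl(F^V(\vec A^\circ),\ F(\tau_{\vec A}),\
\{C\mid\phi_F(C,\vec A)\text{ is slashed}\}\bigr).
\end{equation}
\end{definition}

These operations are obtained by stages, as in Lemma \ref{key}. If
$\phi_F(C,\vec A)$ is slashed, then it is true and provable, so
$C^\circ\in F^V(\vec A^\circ)$ and $\vdash\tau_C\in F(\tau_{\vec A})$. Thus
\eqref{slash} is a marked name. For $\omega$, take a fixed point of the monotone
map
\[
X\mapsto\{C\mid\theta(C,(\omega,[\omega],X))\text{ is slashed}\}
\]
on the subsets of $\{C\mid C^\circ\in\omega\text{ and }\vdash\tau_C\in\omega\}$.
The first two components of $\sem t_\rho$ are the value of $t$ and the class of
its instance, so Lemma \ref{basic}(1) holds for the slash with the same proof.
Finally, $C\in A^*$ makes the formula $C\in A$ certified. So this formula is
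slashed iff $C\in A^*$.

\begin{lemma}\label{ident}
If the formula $A=B$ is slashed, then $A$ and $B$ are the same marked name.
\end{lemma}

\begin{proof}
Truth gives $A^\circ=B^\circ$, and provability gives $\tau_A=\tau_B$. The clauses
for $\forall$, $\land$ and $\to$ give $C\in A^*$ iff $C\in B^*$, for every $C$.
\end{proof}

\begin{thm}\label{slashsound}
If $\gp\chi$ and all formulas of $\Gamma$ are slashed at $\rho$, then
$\rho\mid\chi$.
\end{thm}

\begin{proof}
Present \izf\ by the rules of Section \ref{types} with lambda terms erased,
together with the rule that infers $\phi[a:=s]$ from $t=s$ and $\phi[a:=t]$. We
use induction on the derivation. The conclusion is certified, because the
hypotheses are and derivations preserve both truth and provability of
instances. So only its clause needs checking.

The clause for each connective or quantifier is that same connective or
quantifier in the metatheory. Each logical rule therefore becomes the same
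inference about the slash, with Lemma \ref{basic}(1) handling substitutions and
eigenvariables. The two rules for $F$ hold by \eqref{slash}. The Leibniz rule
holds because $\sem t_\rho=\sem s_\rho$ by Lemma \ref{ident}.

For the induction rule, we show by $\in$-induction on $C^\circ$ that $\phi(C)$ is
slashed. Since $\forall a.\,\phi(a)$ is certified, so are
$\forall b\in C.\,\phi(b)$ and each $B\in C\to\phi(B)$. If $B\in C$ is slashed, then
$B^\circ\in C^\circ$, so $\phi(B)$ is slashed. Hence $\forall b\in C.\,\phi(b)$ is
slashed, and the premise of the rule gives $\phi(C)$.
\end{proof}

\begin{corollary}\label{extprop}
\izf\ has DP, TEP and NEP.
\end{corollary}

\begin{proof}
Let $\rho(a)=(\emptyset,[a],\emptyset)$ for every variable $a$. Every theorem is
slashed at $\rho$, and every formula slashed at $\rho$ is a theorem. The clause
for $\lor$ now gives DP. The clause for $\exists$ gives TEP, with any member of
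$\tau_A$ as the witness. It can be closed as in Corollary \ref{dp}.

For NEP, it suffices to show that if $C\in\omega$ is slashed, then
$\tau_C=[\overline n]$ for $n=C^\circ$. We use induction on $n$. By
\eqref{slash}, either $C=0$ is slashed, or $B\in\omega$ and $C=S(B)$ are slashed
for some $B$. In the first case $n=0$ and $\tau_C=[0]$. In the second,
$n=B^\circ+1$ and $\tau_C=S(\tau_B)$, and the induction hypothesis applies to $B$.
\end{proof}

\begin{corollary}[SEP]
If $\exists a.\,\phi(a)$ is a term-free sentence provable in \izf, then
$\vdash\exists!a.\,\phi(a)\land\psi(a)$ for some term-free $\psi(a)$.
\end{corollary}

\begin{proof}
By TEP, $\vdash\phi(t)$ for a closed $t$, so
$\vdash\exists!a.\,\phi(a)\land a=t$. It remains to eliminate the function symbols
from $a=t$, which we do by induction on their stages. By (L), an atomic formula
$\alpha(F(\vec a))$ is equivalent to $\exists d.\,d=F(\vec a)\land\alpha(d)$. So it
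suffices to express $d=F(\vec a)$ with symbols of lower stage. For
$F\neq\omega$, use $\forall c.\,c\in d\iffl\phi_F(c,\vec a)$. For $\omega$, use
$\forall c.\,c\in d\iffl\theta(c,d)$. This formula follows from $d=\omega$ by (L).
Conversely, it yields $c\in d\iffl c\in\omega$ by $\in$-induction on $c$, because
$c=S(b)$ implies $b\in c$.
\end{proof}

\section{Related work}\label{rel}

The calculus, the normalization theorem and its corollaries as stated here are
from \cite{Moc08}. The proof there builds on McCarty's realizability
\cite{McC84}, and the companion paper \cite{Moc07} extends the method to
inaccessible sets. We have kept its clauses for the connectives and its
equation \eqref{comp}, and Theorem \ref{sound} is the counterpart of its
soundness theorem. What changes is the reason why \eqref{comp} defines a set.
We know of no earlier normalization proof for \lz\ that avoids the rank
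estimates. The counterexamples in \cite{Moc08} show that the theorem does not
extend to strong normalization, to arbitrary contexts, or to a theory with a
non-well-founded set.

Rathjen \cite{Rat05,Rat08} combined realizability by numbers with truth to prove
DP and NEP for constructive set theories, including IZF with Collection. His
names pair a set with a labelled set of names for its elements, and Definition
\ref{names} is that idea with lambda terms as labels. Those papers do not treat
normalization of proof terms.

The existence properties for IZF with Replacement go back to Friedman
\cite{Fri73} and Myhill \cite{Myh73}, who extended Kleene's slash to
impredicative theories by attaching to each set term a collection of its
elements. Section \ref{ext} is an arrangement of their method, and we claim no
new idea there. Taking terms modulo provable equality follows the Freyd cover,
as used for higher-order logic by Lambek and Scott \cite{LS83}.

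Dowek and Werner \cite{DW03} derive normalization from a \emph{pre-model}, an
interpretation of formulas by sets of proofs that respects the defining
equivalences of a theory. Lemma \ref{key} plays that role here. Dowek
\cite{Dow01} builds a pre-model of the Stratified Foundations from an ordinary
model. Dowek and Miquel \cite{DM} obtain strong normalization for a presentation
of Zermelo set theory by pointed graphs, which does not include Replacement.

\end{document}
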